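# Nonexistence for every λ, and sharp bounds on λ, for monotonic fronts of λw‴ + w′ = f(w)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\lambda w'''+w'=f(w)$ has no monotonic front for any $\lambda>0$ when $f$ is a power series in $1-w^2$ with nonnegative coefficients. This covers every even polynomial with real zeros, as well as the Kuramoto–Sivashinsky and isotropic needle crystal equations. For general $f$ we find the best constant in the bound of Benguria and Depassier, and we determine all weights for which such a bound holds.

AMS classification scheme numbers: 34C37, 34B40, 26A48.

## 1. Introduction

The equation
$$\lambda w'''+w'=f(w),\qquad \lambda>0, \tag{1.1}$$
describes needle crystals in the geometric model of solidification when $f(w)=\cos(\pi w/2)$ [1]. It describes steady profiles of the Kuramoto–Sivashinsky equation when $f(w)=1-w^2$ [2]. We call $f$ *admissible* if it is continuous on $[-1,1]$, positive on $(-1,1)$ and zero at $\pm1$. A *monotonic front* is a $C^3$ solution on $\mathbb R$ with $w'\ge0$ and $w(\pm\infty)=\pm1$.

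Benguria and Depassier [3] proved that, for any admissible $f$, a monotonic front requires
$$\lambda\Big(\int_{-1}^1 f(t)(1-t^2)\,dt\Big)^2\le 0.228, \tag{1.2}$$
and they noted that this is not optimal. A bound of this form always leaves an interval of small $\lambda$ undecided. For the two models above, ranges of $\lambda$ were excluded by Toland [4], Troy [5], and Ishimura and Nakamura [6]. All $\lambda>0$ were excluded for the cosine by Hammersley and Mazzarino [7] and by Amick and McLeod [8]. The same was done for $1-w^2$ by Jones, Troy and MacGillivray [9] and by McLeod, Raghavan and Troy [10]. To our knowledge, earlier results valid for all $\lambda$ are confined to these two functions.

For other analytic $f$ the question has been studied as $\lambda\to0$, where the obstruction is exponentially small. See [11] for anisotropic crystals, [12, 13] for Hopf-zero singularities, and [14] for polynomials with simple real zeros. Those results involve Stokes constants, whose nonvanishing is a separate problem.

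Our first result removes the undecided interval for an infinite-dimensional class of functions.

**Theorem 1.** *Let*
$$f(w)=\sum_{n\ge1}c_n(1-w^2)^n,\qquad c_n\ge0,\qquad 0<\sum_{n\ge1} c_n<\infty . \tag{1.3}$$
*For every $\lambda>0$, equation (1.1) has exactly one nondecreasing solution on $[0,\infty)$ with $w(0)=0$ and $w(\infty)=1$. Its derivative is a completely monotone function of $x^2$, and $w''(0)<0$. Consequently (1.1) has no monotonic front for any $\lambda>0$.*

Our second result concerns general $f$. For a continuous weight $\rho\ge0$ on $(-1,1)$, let
$$C(\rho)=\sup\ \lambda\Big(\int_{-1}^1 f\rho\,dt\Big)^2,$$
where the supremum is over all admissible $f$ and all $\lambda$ for which a monotonic front exists. Thus $C(\rho)$ is the best constant in (1.2) with weight $\rho$.

**Theorem 2.**

(i) $\ 0.21876<C(1-t^2)<0.21884$.

(ii) $\ C\big((1-t^2)^{1/2}\big)=\dfrac{64}{243}$ *and* $C\big((1-t^2)^{-1/2}\big)=\dfrac{16}{9}$.

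(iii) *If $M=\sup\rho(t)\sqrt{1-t^2}$, then $\frac4{27}M^2\le C(\rho)\le\frac{16}9M^2$. In particular $C(\rho)$ is finite if and only if $M$ is finite.*

We add three comments. First, Theorem 1 contains the nonexistence results of [7–10], and its proof uses neither complex continuation nor asymptotics in $\lambda$. Second, some hypothesis like (1.3) is needed. Among even quartics it is exactly the condition for nonexistence, although we do not claim that it is necessary in general. Third, by (iii) the strongest possible weight, up to a constant, is $(1-t^2)^{-1/2}$. It improves (1.2) by a factor that is unbounded as $f$ varies.

Section 2 contains the proof of Theorem 1, Section 3 that of Theorem 2, and Section 4 the examples.

## 2. Proof of nonexistence for every λ

Replacing $w(x)$ by $w(\sqrt\lambda\,x)$ and $f$ by $\sqrt\lambda f$, we take $\lambda=1$ in this section and the next.

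We begin with a fact valid for any admissible $f$. Let $w$ be a nondecreasing solution on $[0,\infty)$ that tends to $1$, and put $\varphi=f(w)$. Since $(w''+w)'=\varphi\ge0$, the function $w''$ has a limit, which must be zero because $w$ is bounded. Hence $w'\to0$ also, and $\int_x^\infty\varphi=1-w-w''$ is finite. The only solution of $u''+u=\varphi$ that tends to zero is
$$S\varphi(x)=\int_0^\infty \sin y\ \varphi(x+y)\,dy .$$
Therefore
$$w'=S\varphi,\qquad w''(x)=-\int_0^\infty\cos y\ \varphi(x+y)\,dy,\qquad 1-w(x)=\int_0^\infty(1-\cos y)\,\varphi(x+y)\,dy. \tag{2.1}$$
If $\varphi$ is nonincreasing, the second mean value theorem gives
$$0\le w'\le2\varphi,\qquad |w''|\le\varphi. \tag{2.2}$$

For the rest of this section $f$ satisfies (1.3). We write $z=1-w$ and $g(z)=f(1-z)$. The function $g$ is continuous and increasing on $[0,1]$, analytic near $[0,1)$, and $g(0)=0$. By (2.1) we need to determine the sign of an oscillatory integral. We do this by placing $\varphi$ in a cone of functions with positive cosine transform. The use of invariant cones for wave profiles is classical [15], and the cone used here is that of Schoenberg [16].

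### An invariant cone

Let $\mathcal G$ be the set of functions $h$ on $(0,\infty)$ such that $\xi\mapsto h(\sqrt\xi)$ is completely monotone. By Bernstein's theorem these are the finite-valued Gaussian mixtures
$$h(x)=\int_{[0,\infty)}e^{-qx^2}\,dm(q),\qquad m\ge0 .$$
The cone $\mathcal G$ is closed under sums, products and finite pointwise limits [17, Chapter 1]. It contains $1/x$ and $e^{-\mu x}$ for $\mu>0$. Directly from the definition, if $h\ge0$ and $-h'(x)/x\in\mathcal G$, then $h\in\mathcal G$.

**Lemma 1.** *If $\varphi\in\mathcal G$ is integrable, then $S\varphi\in\mathcal G$. If also $\varphi\not\equiv0$, then $\int_0^\infty\cos y\ \varphi(y)\,dy>0$.*

*Proof.* Let $\gamma_\sigma(x)=(4\pi\sigma)^{-1/2}e^{-x^2/4\sigma}$. Integrability excludes an atom at $q=0$, so $\varphi=\int\gamma_\sigma\,d\nu(\sigma)$ for a finite measure $\nu\ge0$ on $(0,\infty)$. Set
$$U_\sigma(x)=\int_0^\sigma e^{\tau-\sigma}\gamma_\tau(x)\,d\tau .$$
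Using $\gamma_\tau''=\partial_\tau\gamma_\tau$ and integrating by parts in $\tau$, we find $U_\sigma''+U_\sigma=\gamma_\sigma$ for $x>0$. Since $U_\sigma\to0$ at infinity, $S\gamma_\sigma=U_\sigma$. By Fubini's theorem, $S\varphi=\int U_\sigma\,d\nu$, which is a Gaussian mixture. Finally,
$$\int_0^\infty\cos y\ \varphi(y)\,dy=\frac12\int e^{-\sigma}\,d\nu(\sigma)>0 .\qquad\square$$

**Lemma 2.** *Let $\zeta(x)=\int_x^\infty u$, where $u\in\mathcal G$ and $\zeta(0)\le1$. Then $g(\zeta)\in\mathcal G$.*

*Proof.* Put $W=1-\zeta$, so that $0\le W\le1$. Then
$$\frac{W(x)}x=\frac{W(0)}x+\int_0^1u(\theta x)\,d\theta\ \in\mathcal G .$$
The function $s=1-W^2$ is nonnegative, and $-s'/x=2u\,W/x\in\mathcal G$. Hence $s\in\mathcal G$, and so $g(\zeta)=\sum c_ns^n\in\mathcal G$. $\square$

### Construction of a solution in the cone

Suppose first that $c_1>0$. The linearization of $z'''+z'=-g(z)$ at zero has characteristic equation $r^3+r+2c_1=0$. This has one negative root $-\mu$ and two roots with real part $\mu/2$. The stable manifold theorem therefore gives a solution with
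$$z\sim Ae^{-\mu x},\qquad z'\sim-\mu Ae^{-\mu x},\qquad A>0,$$
as $x\to\infty$. Let $(x_0,\infty)$ be the largest interval on which it exists and satisfies $0<z<1$ and $z'<0$. We claim that
$$-z'(b+\cdot)\in\mathcal G\qquad\text{for every } b>x_0. \tag{2.3}$$

Translate so that $b=0$. For continuous $\zeta$ with $0\le\zeta\le z$ on $[0,\infty)$, define
$$T\zeta(x)=\int_0^\infty(1-\cos y)\,g(\zeta(x+y))\,dy .$$
The map $T$ preserves order. By (2.1) it fixes $z$ and every translate $z_a=z(\cdot+a)$ with $a>0$. Let $\mathcal C$ be the set of functions $\zeta=\int_x^\infty u$ with $u\in\mathcal G$ and $\zeta\le z$. Since $-(T\zeta)'=S[g(\zeta)]$, Lemmas 1 and 2 show that $T\mathcal C\subset\mathcal C$.

Fix $a>0$ and choose $A'$ with $Ae^{-\mu a}<A'<A$. Write $e^{-\mu x}=\int e^{-qx^2}dm(q)$, where $m$ is a probability measure on $(0,\infty)$, and put
$$\zeta_0(x)=A'\mu\int_x^\infty\int_{(0,\delta]}e^{-qy^2}\,dm(q)\,dy .$$
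We have $\zeta_0\le A'e^{-\mu x}\le z$ beyond some point that does not depend on $\delta$. Also $\zeta_0(0)\to0$ as $\delta\to0$. Hence $\zeta_0\in\mathcal C$ for small $\delta$, and we fix such a $\delta$. Since
$$A'e^{-\mu x}-\zeta_0(x)\le A'\mu\int_x^\infty e^{-\delta y^2}dy=o(e^{-\mu x}),$$
there is $X>0$ such that $\zeta_0\ge z_a$ on $[X,\infty)$.

Let $\zeta_n=T^n\zeta_0\in\mathcal C$ and $d_n=(z_a-\zeta_n)_+$. If $L$ is a Lipschitz constant of $g$ on $[0,z(0)]$, then
$$d_{n+1}(x)\le2L\int_x^\infty d_n .$$
As $d_0\le1$, and $d_0=0$ on $[X,\infty)$, induction gives $d_n(x)\le(2L(X-x)_+)^n/n!$. Thus
$$z_a-\frac{(2LX)^n}{n!}\le\zeta_n\le z .$$
Taking $a$ small and then $n$ large, we see that $z$ is a uniform limit of elements of $\mathcal C$. These elements are convex, so their derivatives converge pointwise to $z'$ on $(0,\infty)$. This proves (2.3).

By (2.3), $z$ is convex on $(x_0,\infty)$. Since it is also strictly decreasing and less than $1$, the point $x_0$ is finite. By (2.2) the solution extends to $x_0$, and convexity gives $z'(x_0)<0$. Maximality then forces $z(x_0)=1$. Letting $b\downarrow x_0$ in (2.3), we conclude that $w=1-z(x_0+\cdot)$ is a solution with
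$$w(0)=0,\qquad w(\infty)=1,\qquad w'\in\mathcal G. \tag{2.4}$$

If $c_1=0$, apply this construction to $f+\varepsilon(1-w^2)$. By (2.2) and the equation, the resulting solutions are bounded in $C^3[0,\infty)$ as $\varepsilon\to0$. A subsequence converges in $C^2_{\rm loc}$ to a solution for $f$ with $w(0)=0$, $w\le1$ and $w'\in\mathcal G$. The integrals $\int_0^Xf(w)\,dx=[w''+w]_0^X$ are bounded, so $f(w(\infty))=0$. Hence (2.4) holds in this case too.

### Uniqueness

Let $w$ be any nondecreasing solution on $[0,\infty)$ with $w(0)=0$ and $w(\infty)=1$. Since $f(0)>0$, we have $w>0$ for $x>0$. Since $f$ is smooth on $(0,1]$, uniqueness for the initial value problem gives $w<1$.

Put $u=w'$ and $z=1-w$, let a dot denote $d/dz$, and set $h=g\dot g$. The first nonzero Taylor coefficient of $g$ at $0$ is positive. So there is $\delta>0$ such that $\dot g>0$ and $\dot h>0$ on $(0,\delta]$.

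We first show that $u'\le0$ wherever $z\le\delta$. The functions $a=u-g(z)$ and $b=u'+h(z)$ satisfy
$$a'=b+\dot g\,a,\qquad b'=-a-\dot h\,u .$$
Hence $R=(a^2+b^2)^{1/2}$ satisfies $R'\ge-\dot h\,u=(h(z))'$ almost everywhere. Both $R$ and $h(z)$ tend to zero at infinity, so $R\le h(z)$. It follows that $u'=b-h(z)\le0$. Because $z>0$, this also gives $u>0$. Thus $u$ is a positive nondecreasing function of $z\in(0,\delta]$, and $v=u^2$ satisfies
$$\dot v=-2w'',\qquad \ddot v=2\Big(\frac gu-1\Big).$$

Now take two such solutions $w_1,w_2$ and put $d=v_1-v_2$. Then
$$\ddot d+gPd=0,\qquad P=\frac2{u_1u_2(u_1+u_2)},\qquad \dot P\le0 .$$
The Sonin-type energy $E=\dot d^{\,2}/g+Pd^2$ satisfies
$$\dot E=-\frac{\dot g\,\dot d^{\,2}}{g^2}+\dot Pd^2\le0 .$$
By (2.2), $|\dot d|\le4g$ and $|u_1-u_2|\le2g$. Therefore
$$\frac Eg\le16+8\Big(\frac g{u_1}+\frac g{u_2}\Big).$$
The right side is integrable on $(0,\delta)$, because $(g/u_i)\,dz=-f(w_i)\,dx$. On the other hand, $1/g$ is not integrable at $0$, and $E$ is nonnegative and nonincreasing. Hence $E\equiv0$.

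So $w_1$ and $w_2$ are translates of each other near infinity, and they remain so as long as they are positive. Each vanishes only at $x=0$, so $w_1=w_2$.

### Conclusion

The unique solution satisfies (2.4), so $f(w)\in\mathcal G$ by Lemma 2. By (2.1) and Lemma 1,
$$w''(0)=-\int_0^\infty\cos y\ f(w(y))\,dy<0 .$$
Suppose a monotonic front existed, translated so that $w(0)=0$. Since $f$ is even, both $w(x)$ and $-w(-x)$ would be solutions on $[0,\infty)$ of the kind just described. Then $w''(0)$ and $-w''(0)$ would both be negative, which is impossible. This proves Theorem 1. $\square$

## 3. Proof of the sharp bounds on λ

Here $f$ is any admissible function. As in [3], we test the equation against a function of $w$. The new ingredients are a completion of the square, which makes the estimate linear in $f$, and a construction of fronts that nearly attain it.

### Upper bounds

Let $\rho>0$ be $C^1$ and piecewise $C^2$ on $(-1,1)$, and let $p$ be continuous and piecewise $C^1$. Assume that
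$$Q=2p'-\rho''-\frac{3p^2}\rho>0,$$
and that $\rho\,(1-t^2)^{1/2}$ and $(|\rho'|+|p|)(1-t^2)^{3/2}$ are bounded.

**Lemma 3.** *If a monotonic front exists with $\lambda=1$, then*
$$\int_{-1}^1f\rho\,dt\le\frac23\int_{-1}^1\rho^{3/2}Q^{-1/2}\,dt .$$

*Proof.* We work on the interval where $|w|<1$, on which $w$ is strictly increasing. Put $u=w'$ and
$$B=\rho\,u\,w''+\tfrac13(2p-\rho')u^3,$$
with $\rho$, $\rho'$ and $p$ evaluated at $w$. Differentiating and using $w'''=f-u$, we obtain
$$\rho f\,u=\frac{dB}{dx}+\Big(\rho u-\frac Q3u^3\Big)u-\rho\Big(w''+\frac{pu^2}\rho\Big)^2 . \tag{3.1}$$
At both ends of the interval, $u$ and $w''$ tend to zero. At an infinite end this was shown at the start of Section 2 (reflect to treat $-\infty$), and beyond a finite end $w$ is constant. Since $(u^2)'=2w''w'$, it follows that $u^2=o(1-w^2)$ at the ends, and so $B\to0$. Now integrate (3.1), use $\rho u-Qu^3/3\le\frac23\rho^{3/2}Q^{-1/2}$, and substitute $t=w(x)$. $\square$

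We shall use the following special case, which is checked by differentiation:
$$\rho=\frac G{\sqrt V},\quad p=-\frac{\rho V'}{2V}\qquad\Longrightarrow\qquad Q=-\frac{G''V+\frac12GV''}{V^{3/2}} . \tag{3.2}$$

### Lower bounds

**Lemma 4.** *Let $v\in C^1[-1,1]$ be positive on $(-1,1)$, with $v(\pm1)=0$ and $v''\ge-2$. Assume either that $v\in C^2(-1,1)$ with $vv''$ bounded, or that $v''$ is piecewise continuous on $[-1,1]$. Put $f_v=\sqrt v\,(1+v''/2)$. Then, for every weight $\rho$,*
$$C(\rho)^{1/2}\ge\int_{-1}^1f_v\,\rho\,dt .$$

*Proof.* In the first case, let $\chi(y)=\sqrt{y^2+\varepsilon^2}-\varepsilon$ and $V=\chi(v)$. For $y\ge 0$ we have $0<\chi''\le1/\varepsilon$, $0\le\chi'<1$ and $\chi'(y)\le y/\varepsilon$. Hence
$$V''=\chi''(v)\,v'^2+\chi'(v)\,v''$$
is bounded and greater than $-2$, and $f_V$ is admissible. Also $V\le v^2/2\varepsilon=O((1-t^2)^2)$. The solution of $w'=\sqrt{V(w)}$, $w(0)=0$, therefore increases from $-1$ to $1$ on $\mathbb R$. It satisfies $w'''+w'=f_V(w)$, so it is a monotonic front. As $\varepsilon\to0$, $f_V\to f_v$ pointwise, and Fatou's lemma gives the claim.

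In the second case, choose continuous $k_n$ with $-v''\le k_n\le2$ and $k_n\to-v''$ almost everywhere. Solve $-v_n''=k_n$ with $v_n(\pm1)=0$. Then $v_n\ge v$ and $v_n\to v$. Apply the first case to $v_n$ and use Fatou's lemma again. $\square$

### Proof of (ii)

Write $y=1-t^2$. Taking $G=V=y$ in (3.2) gives $\rho=y^{1/2}$ and $Q=3y^{-1/2}$. Lemma 3 then yields
$$\int f\rho\le\frac2{3\sqrt3}\int y=\frac8{9\sqrt3}.$$
For $v=y/3$ we have $f_v=\frac2{3\sqrt3}y^{1/2}$, and Lemma 4 gives the same value. Hence $C(y^{1/2})=64/243$.

Taking $G=1$ and $V=y$ gives $\rho=y^{-1/2}$ and $Q=y^{-3/2}$, so $\int f\rho\le4/3$. For the reverse inequality take $v=y^{1+\varepsilon}/(1+\varepsilon)$. Then $v''=-2y^\varepsilon+4\varepsilon t^2y^{\varepsilon-1}$, and one integration by parts gives
$$\int_{-1}^1f_v\,y^{-1/2}\,dt=\frac1{\sqrt{1+\varepsilon}}\int_{-1}^1\Big(y^{\varepsilon/2}-\frac13y^{3\varepsilon/2}\Big)dt\ \longrightarrow\ \frac43\qquad(\varepsilon\to0).$$
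Hence $C(y^{-1/2})=16/9$.

### Proof of (iii)

The upper bound follows from (ii). For the lower bound, let $m\ge0$ be continuous on $[-1,1]$ with integral $2/3$, and solve $v''=-2+2m$ with $v(\pm1)=0$. The Dirichlet Green function of $-d^2/dt^2$ is at most $(1-t^2)/2$, so $v\ge(1-t^2)/3$. Thus $f_v\ge m\sqrt{(1-t^2)/3}$. Concentrating $m$ at a point $a\in(-1,1)$ and using Lemma 4, we get
$$C(\rho)^{1/2}\ge\frac2{3\sqrt3}\,\rho(a)\sqrt{1-a^2}.$$

### Proof of (i)

We replace $1-t^2$ by a larger weight. Let
$$t_0=\frac7{11},\qquad k=\frac{216}{121\sqrt5},\qquad V(t)=(1-t)\Big(t+\frac1{55}\Big).$$
Define an even function $\rho$ and an odd function $p$ by
$$\rho=1-t^2,\quad p=\frac47t\qquad(0\le t\le t_0),$$
$$\rho=\frac{k(1-t)}{\sqrt V},\quad p=-\frac{\rho V'}{2V}\qquad(t_0\le t<1).$$
The function $(1+t)^2V$ is log-concave on $(0,1)$, and it attains its maximum $k^2$ at $t_0$. Hence $\rho$ is $C^1$ and $\rho\ge1-t^2$. Both formulas for $p$ give $4/11$ at $t_0$.

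On $[0,t_0]$ we compute
$$Q=\frac{154-202t^2}{49(1-t^2)}>0 .$$
On $(t_0,1)$, formula (3.2) gives $Q=\rho/V$, so that $\rho^{3/2}Q^{-1/2}=k(1-t)$. Lemma 3 now shows that $C(1-t^2)\le K^2$, where
$$K=\frac43\Big(I+\frac{8k}{121}\Big),\qquad I=\int_0^{7/11}\frac{7(1-t^2)^2}{\sqrt{154-202t^2}}\,dt .$$
The integral is elementary:
$$I=\frac7{\sqrt{202}}\cdot\frac{37179}{81608}\arcsin\sqrt{\frac{707}{1331}}+\frac{7\sqrt{2184}}{1331}\cdot\frac{419433}{897688}\approx0.298067 .$$
Since $8k/121\approx0.052782$, we have $0.467798<K<0.467800$. Thus $K^2<0.21884$.

For the lower bound, let $v$ be the even function given by
$$v=\frac{144}{605}\Big(\frac{1-t^2}{1-t_0^2}\Big)^{4/7}\quad\text{on }[0,t_0],\qquad v=V\quad\text{on }[t_0,1].$$
It is $C^1$, and $v'/2v=-p/\rho$ throughout $(-1,1)$. For $|t|<t_0$,
$$v''=-\frac87\,\frac{v\,(1-t^2/7)}{(1-t^2)^2}>-1 .$$
For $|t|>t_0$ we have $v''=-2$ and $f_v=0$. Hence Lemma 4 applies, and $f_v\,(1-t^2)=f_v\,\rho$.

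Apply (3.1) to the solution of $w'=\sqrt{v(w)}$, with $f=f_v$. The square vanishes, and $B\to0$ at the ends. With $r=(vQ/\rho)^{1/2}$ we obtain
$$\int_{-1}^1f_v\,\rho\,dt=K-\frac13\int_{-1}^1\rho^{3/2}Q^{-1/2}(r-1)^2(r+2)\,dt .$$
For $|t|>t_0$ we have $r=1$. On $[0,t_0]$, $r^2$ is a constant multiple of $(154-202t^2)(1-t^2)^{-10/7}$. This increases up to $t^2=21/101$ and then decreases. The values of $r^2$ at $0$, at the maximum and at $t_0$ are
$$\frac{1331}{630}\Big(\frac{72}{121}\Big)^{10/7}\approx1.0064,\qquad\frac{484}{315}\Big(\frac{909}{1210}\Big)^{10/7}\approx1.0211,\qquad\frac{104}{105}.$$
So $|r-1|<0.011$, and the subtracted term is at most $2I(0.011)^2(3.011)/3<7.3\times10^{-5}$. Lemma 4 gives $C(1-t^2)>(0.467725)^2>0.21876$. This completes the proof of Theorem 2. $\square$

## 4. Applications

We first consider functions with real zeros. Every admissible even function in the Laguerre–Pólya class has the form
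$$f(w)=A\,e^{-\gamma w^2}(1-w^2)\prod_j\Big(1-\frac{w^2}{a_j^2}\Big),\qquad A>0,\quad\gamma\ge0,\quad a_j\ge1,\quad\sum_j a_j^{-2}<\infty .$$
With $s=1-w^2$ we have $1-w^2/a^2=(1-a^{-2})+a^{-2}s$ and $e^{-\gamma w^2}=e^{-\gamma}e^{\gamma s}$. So $f$ satisfies (1.3), and there is no monotonic front for any $\lambda>0$. This includes every admissible even polynomial with only real zeros, simple or not. It also includes $\cos(\pi w/2)$.

Our second example is crystal growth with twofold anisotropy,
$$f(w)=\frac{\cos(\pi w/2)}{1-\alpha\cos\pi w},\qquad0\le\alpha<1 .$$
With $c=\cos(\pi w/2)$, this equals $c/(1+\alpha-2\alpha c^2)$. That is a power series in $c$ with nonnegative coefficients, convergent at $c=1$. Hence (1.3) holds, and no monotonic needle crystal exists for any such $\alpha$ and any $\lambda$. This contrasts with the fourfold anisotropy studied in [11], for which Kruskal and Segur found needle crystals at special parameter values.

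Next we classify the even quartics. The admissible even polynomials of degree at most four are
$$f=A(1-w^2)(1+\beta w^2),\qquad A>0,\quad\beta\ge-1 .$$
If $\beta\le0$, all zeros are real and Theorem 1 applies. If $\beta>0$, put $\alpha=2\beta/(3+\beta)\in(0,2)$. Then $f=\kappa f_\alpha$ for some $\kappa>0$, where
$$f_\alpha=\tfrac12(1-w^2)\big(1-\tfrac\alpha2+\tfrac32\alpha w^2\big)$$
is the solvable example of [3]. The function $\tanh(\kappa x/2)$ is a monotonic front for $\lambda=\alpha/\kappa^2$. Thus *an admissible even quartic has a monotonic front for some $\lambda>0$ if and only if it has a nonreal zero.*

For $f_\alpha$ itself, $\int f_\alpha\sqrt{1-t^2}\,dt=3\pi(4-\alpha)/64$. Theorem 2(ii) shows that any front satisfies
$$\lambda\le\frac{262144}{2187\pi^2(4-\alpha)^2}<\frac{12.15}{(4-\alpha)^2}.$$
This is smaller than the bound $39.2765/(7-2\alpha)^2$ of [3] for all $0<\alpha<2$. At $\alpha=1$, where a front exists for $\lambda=1$, the bound drops from $1.57$ to $1.35$.

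Finally, the gain from the singular weight can be arbitrarily large. For $f_n=(1-w^2)(w^{2n}+n^{-3})$, the integral $\int f_n(1-t^2)\,dt$ is of order $n^{-3}$, while $\int f_n(1-t^2)^{-1/2}dt$ is of order $n^{-3/2}$. So (1.2) excludes fronts only for $\lambda$ beyond order $n^6$, whereas Theorem 2(ii) excludes them beyond order $n^3$.
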